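\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\sig}{\operatorname{sig}}
\newcommand{\dsm}{d_{\mathrm{sm}}}

\title[A braid identity for smooth $A_n$-realization]{A braid identity for the smooth $A_n$-realization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using singular plane curves of Hirano, Baader and Feller showed that the cobordism distance between the torus links $T(d,d)$ and $T(2,\lfloor 3d^2/4\rfloor)$ is asymptotic to $d^2/4$. We construct the required cobordisms from one elementary identity in the braid group, and obtain a smaller error term. The same identity answers their question on the smooth $A_n$-realization problem.
\end{abstract}

\maketitle

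\section{Introduction}

For which $n$ does a complex plane curve of degree $d$ admit a singularity of type $A_n$? This is the $A_n$-realization problem. The largest such $n$ is at least $\frac{7}{12}d^2+O(d)$ by a construction of Orevkov~\cite{Ore}, and at most $\frac34d^2+O(d)$; see~\cite{GZN,Ore}.

The problem has a counterpart in knot theory. Smoothing such a curve produces a connected cobordism of Euler characteristic $n-(d-1)^2$ between the torus links $T(d,d)$ and $T(2,n+1)$. For $n\approx\frac34d^2$, this number is about $-\frac14d^2$. Baader and Feller proved that, to leading order, smooth cobordisms of this size exist and are optimal~\cite[Theorem~1]{BF}. We give a short proof of their theorem. Throughout, cobordisms are smooth oriented surfaces in $S^3\times[0,1]$.

\begin{theorem}\label{thm:main}
Let $\chi(d)$ be the largest Euler characteristic of a connected cobordism from $T(d,d)$ to $T(2,\lfloor\frac34d^2\rfloor)$. For all $d\geq2$,
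\[
-\frac{d^2}{4}-2d+4\;\leq\;\chi(d)\;\leq\;-\left\lfloor\frac{d^2}{4}\right\rfloor+1 .
\]
In particular, $\lim_{d\to\infty}\chi(d)/d^2=-\frac14$.
\end{theorem}

The upper bound is the classical signature bound, exactly as in~\cite{BF}. The difficulty lies in constructing the cobordisms. In~\cite{BF}, one starts with Hirano's curve of degree $2m$ with $3m$ singularities of type $A_{m-1}$~\cite{Hir}, identifies its link at infinity, tubes together balls around the singular points, and computes the genus of the remaining surface. This gives the lower bound $-\frac14d^2-4d$.

We replace all of these steps by a way of writing the full twist on $2m$ strands (Lemma~\ref{lem:twist}). Deleting $m(m-1)$ letters from this word leaves
\[
(\sigma_2\sigma_4\cdots\sigma_{2m-2})^{m}(\sigma_1\sigma_3\cdots\sigma_{2m-1})^{2m},
\]
whose closure is a connected sum of two-strand torus links with $3m^2-m$ crossings in total. The construction uses only the braid relations and Markov moves.

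Several ingredients have precedents. Cobordisms between torus links were built by deleting crossings in~\cite{Baa,Fel,BFLZ}. In particular, sharp results for four and six strands are due to Feller~\cite{Fel} and to Baader, Feller, Lewark and Zentner~\cite{BFLZ}, respectively, and the latter slide odd generators through a torus braid as we do. Torus links are treated as cables by Baader and Ishikawa~\cite{BI} and by Baader, Lewark, Misev and Tru\"ol~\cite{BLMT}. The second of these papers corrects the framing by negative twists at every crossing, and then applies McCoy's twisting theorem to obtain locally flat cobordisms. What we add is the following observation: if the correction is split evenly between the two doubled strands, then one smooth saddle move turns the doubled crossing into a single generator, and these generators all commute.

In Section~\ref{sec:dist} we recover~\cite[Theorem~2]{BF}, again with $2d$ in place of $4d$. Negative torus links are covered by taking mirror images.

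\begin{theorem}\label{thm:dist}
For integers $d\geq1$ and $N$, let $\chi(d,N)$ be the largest Euler characteristic of a connected cobordism from $T(d,d)$ to $T(2,N)$. Then $\chi(d,N)$ differs from $-\frac14d^2-\left|\frac34d^2-N\right|$ by at most $2d$.
\end{theorem}

Finally, the identity yields more than the limit in Theorem~\ref{thm:main}. Following \cite[Appendix~A]{BF}, let $\dsm(n)$ be the least $d\geq1$ for which $T(d,d)$ and $T(2,n+1)$ are joined by a connected cobordism of Euler characteristic \emph{exactly} $n-(d-1)^2$. Earlier constructions give $\liminf n/\dsm(n)^2\geq\frac23$; see~\cite{Ore,Fel}. Baader and Feller ask whether this lower limit is smaller than $\frac34$, and expect that it is not. We confirm this in Appendix~\ref{sec:exact}, which is not needed for the first two theorems.

\begin{theorem}\label{thm:exact}
For all $n\geq1$, we have $\sqrt{4n/3}\leq\dsm(n)\leq\sqrt{4n/3}+6$. In particular, $\lim_{n\to\infty}n/\dsm(n)^2=\frac34$.
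\end{theorem}

This is a statement about smooth surfaces. It does not improve the bounds for algebraic curves.

\section{The full twist and the proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\sigma_1,\dots,\sigma_{s-1}$ be the standard generators of the braid group $B_s$. The link $T(s,s)$ is the closure of the full twist $\Delta_s^2=(\sigma_1\cdots\sigma_{s-1})^s$. Inserting or deleting a letter in a braid word changes the closure by a saddle move, that is, by a cobordism of Euler characteristic $-1$. If $\sigma_{s-1}$ occurs only once in a word, we may \emph{destabilize}: erasing this letter and the last strand preserves the closure.

For $m\geq1$ and $1\leq i\leq m-1$, consider the following elements of $B_{2m}$:
\begin{gather*}
a=\sigma_1\sigma_3\cdots\sigma_{2m-1},\qquad b=\sigma_2\sigma_4\cdots\sigma_{2m-2},\\
y_i=\sigma_{2i}\,\sigma_{2i-1}\sigma_{2i+1}\,\underline{\sigma_{2i}}\,\sigma_{2i-1}^{-1}\sigma_{2i+1}^{-1}.
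\end{gather*}
Note that \emph{deleting the underlined letter turns $y_i$ into $\sigma_{2i}$}.

\begin{lemma}\label{lem:twist}
In $B_{2m}$ we have $\Delta_{2m}^2=(y_1\cdots y_{m-1})^m\,a^{2m}$.
\end{lemma}

\begin{proof}
Regard the strands in positions $2j-1$ and $2j$ as the edges of a ribbon. Then $\sigma_{2j-1}$ is a half twist of a ribbon, and $x_i=\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i}$ is a crossing of two neighbouring ribbons. Half twists slide along ribbons: we have $\sigma_{2i\pm1}x_i=x_i\sigma_{2i\mp1}$, and the other odd generators commute with $x_i$.

Both sides of the identity consist of the ribbon crossings $(x_1\cdots x_{m-1})^m$ and some half twists, so it suffices to count the half twists on each ribbon. For the left side, commuting distant generators gives
\[
(\sigma_1\cdots\sigma_{2m-1})^2=\sigma_1\,x_1\cdots x_{m-1}\,\sigma_{2m-1}.
\]
Here one ribbon travels from the first position to the last and receives two half twists. In the $m$-th power, each ribbon does so once, so its count is $2$. On the right side, $y_i$ is $x_i$ followed by a negative half twist on both ribbons involved. Each ribbon crosses each of the others twice, so its count is $-2(m-1)+2m=2$ as well.
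\end{proof}

We also need the familiar fact, used in~\cite{BF} too, that one saddle move turns $T(2,k)\#T(2,l)$ into $T(2,k+l)$. Here is a version for braids.

\begin{lemma}\label{lem:merge}
Let $\beta\in B_s$, $s\geq 2$, be the product of $\sigma_1^{k_1},\dots,\sigma_{s-1}^{k_{s-1}}$ in some order, with all $k_i\geq1$. Then $s-2$ saddle moves turn the closure of $\beta$ into $T(2,k_1+\dots+k_{s-1})$.
\end{lemma}

\begin{proof}
The case $s=2$ is trivial. For $s\geq3$, conjugate $\beta$ to $u\,\sigma_{s-2}^k\sigma_{s-1}^l$, where $u$ is a product of the other powers. Inserting one letter gives
\[
u\,\sigma_{s-2}^k\,\sigma_{s-1}\sigma_{s-2}\,\sigma_{s-1}^{l-1}=u\,\sigma_{s-2}^{k+l-1}\sigma_{s-1}\sigma_{s-2}.
\]
This destabilizes to $u\,\sigma_{s-2}^{k+l}\in B_{s-1}$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=2m$. Deleting the $m(m-1)$ underlined letters from the word in Lemma~\ref{lem:twist} leaves $b^ma^{2m}$. The letters of $a$ commute with each other, and so do those of $b$. Hence Lemma~\ref{lem:merge} applies, and $2m-2$ further saddle moves lead to $T(2,3m^2-m)$. Adding $m$ crossings, we reach $T(2,3m^2)$. The number of saddle moves is
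\[
m(m-1)+(2m-2)+m=\tfrac14d^2+d-2 .
\]

Let $d=2m+1$. Recall that $\Delta_d^2=\Delta_{2m}^2\cdot(\sigma_{2m}\cdots\sigma_1\sigma_1\cdots\sigma_{2m})$. Delete all letters of even index from the bracket except the last one, and destabilize. This takes $2m-1$ saddle moves and leaves $\Delta_{2m}^2a^2$. As before, we pass to $b^ma^{2m+2}$ and then to $T(2,3m^2+m)$. Adding $2m$ crossings, we reach $T(2,3m^2+3m)=T(2,\lfloor\frac34d^2\rfloor)$. The number of saddle moves is
\[
(2m-1)+m(m-1)+(2m-2)+2m=\tfrac14d^2+2d-\tfrac{21}{4}.
\]

Both counts are at most $\frac14d^2+2d-4$. Both cobordisms are connected: as they consist of saddles only, every component meets every level, and some level in the last stage is a knot. This proves the lower bound.

For the upper bound, we use two classical facts about the link signature. A connected cobordism $C$ between links $L$ and $L'$ satisfies $|\sig(L)-\sig(L')|\leq-\chi(C)$, by Murasugi~\cite{Mur}. For $d,N\geq1$, we have $\sig(T(d,d))=-\lfloor\frac{d^2-1}{2}\rfloor$ and $\sig(T(2,N))=1-N$, by~\cite[Theorem~5.2]{GLM}. Therefore
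\begin{equation}\label{eq:sig}
\chi(d,N)\leq\left\lfloor\frac{d^2-1}{2}\right\rfloor-N+1\qquad\text{for all }d,N\geq1 .
\end{equation}
For $N=\lfloor\frac34d^2\rfloor$, the right side equals $-\lfloor\frac14d^2\rfloor+1$.
\end{proof}

\begin{rem}
Raising Lemma~\ref{lem:twist} to the $k$-th power shows in the same way that $km(m-1)+2m-2$ saddle moves turn $T(2m,2mk)$ into $T(2,(3m^2-m)k)$. For $m=2$ and $m=3$, the targets are $T(2,10k)$ and $T(2,24k)$. Up to a bounded error, these are the sharp values found in~\cite{Fel} and~\cite{BFLZ}.
\end{rem}

\section{The distance from $T(d,d)$ to all two-strand torus links}\label{sec:dist}

As in~\cite{BF}, Theorem~\ref{thm:dist} needs a second obstruction, which comes from the local Thom conjecture proved by Kronheimer and Mrowka~\cite{KM}. We use it in the form of Rudolph's slice-Bennequin inequality~\cite{Rud}: if the closure of a braid with $s$ strands and exponent sum $e$ bounds a smooth oriented surface $F\subset B^4$ without closed components, then $\chi(F)\leq s-e$.

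\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Put $M=-\frac14d^2-\left|\frac34d^2-N\right|$. For $d\geq2$, extend the cobordism constructed above by $\left|\lfloor\frac34d^2\rfloor-N\right|$ saddle moves, each of which adds or removes a crossing. This shows $\chi(d,N)\geq M-2d$. For $d=1$, the same bound follows from $\chi(1,N)\geq-|N-1|$.

If $N\geq\frac34d^2$, then $M=\frac12d^2-N$, and~\eqref{eq:sig} gives $\chi(d,N)\leq M+\frac12$.

If $N<\frac34d^2$, then $M=N-d^2$. Let $C$ be a connected cobordism from $T(d,d)$ to $T(2,N)$. Remove from $S^3\times[0,1]$ a neighbourhood of an arc in $C$ that joins the two ends. What remains of $C$ is a connected surface in $B^4$ of Euler characteristic $\chi(C)+1$. Its boundary is $T(d,d)\#T(2,-N)$, the closure of $\Delta_d^2\sigma_d^{-N}\in B_{d+1}$. Hence
\[
\chi(C)+1\leq(d+1)-\bigl(d(d-1)-N\bigr),
\]
which says that $\chi(C)\leq M+2d$.
\end{proof}

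\appendix
\section{Minimal cobordisms and the proof of Theorem~\ref{thm:exact}}\label{sec:exact}

The cobordisms of Section~\ref{sec:main} do not have the Euler characteristic required in the definition of $\dsm$, because letters are inserted as well as deleted. Insertions can be avoided by keeping two spare rows of crossings, which carry all twists to the same place. A similar device is used for six strands in~\cite{BFLZ}.

\begin{lemma}\label{lem:exact}
If $m\geq2$ and $1\leq n\leq3m^2-m$, then $\dsm(n)\leq2m+2$.
\end{lemma}

\begin{proof}
Let $d=2m+2$. We will pass from $\Delta_d^2\in B_d$ to $\sigma_1^{n+1}\in B_2$ by conjugations, destabilizations and deletions of positive letters. The exponent sum minus the number of strands drops by one under a deletion, and is unchanged by the other two operations. So the number of saddle moves will be
\[
(d^2-2d)-(n-1)=(d-1)^2-n,
\]
as required.

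Write $\delta=\sigma_1\cdots\sigma_{2m-1}$ and $p=(y_1\cdots y_{m-1})^m$. Since $p=\Delta_{2m}^2a^{-2m}$ and the full twist is central, $p$ commutes with the odd generators. The braid relations give
\begin{equation}\label{eq:shift}
\sigma_j\delta^2=\delta^2\sigma_{j-2}\qquad\text{for }3\leq j\leq2m-1 .
\end{equation}

In $(\sigma_1\cdots\sigma_{2m+1})^{d}$, delete all letters $\sigma_{2m}$ and $\sigma_{2m+1}$ outside the last factor, and destabilize twice. We obtain
\[
\delta^{2m+2}=p\,a^{2m}\delta^2\in B_{2m}.
\]
A letter $\sigma_j$ of $a^{2m}$ with $j\geq3$ can be pushed through $\delta^2$, around the closure, and through $p$. By~\eqref{eq:shift}, it comes back as $\sigma_{j-2}$. Repeating this, we conjugate the braid to $p\,\sigma_1^K\delta^2$, where $K=2m^2$.

Deleting the underlined letters in $p$ leaves $b^m\sigma_1^K\delta^2$. A letter $\sigma_j$ of $b^m$ with $j\geq4$ commutes with $\sigma_1^K$. It too can therefore be pushed through $\delta^2$ and around the closure, and it comes back as $\sigma_{j-2}$. Repeating this, we conjugate the braid to $\sigma_2^L\sigma_1^K\delta^2$, where $L=m^2-m$.

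Now delete all letters of the second factor $\delta$ except $\sigma_1$. Each of $\sigma_{2m-1},\dots,\sigma_3$ then occurs once, so we can destabilize to $\sigma_2^L\sigma_1^{K+1}\sigma_2\sigma_1\in B_3$. This braid is conjugate to
\[
\sigma_1^{K+1}\sigma_2\sigma_1\sigma_2^L=\sigma_1^{K+L+1}\sigma_2\sigma_1,
\]
which destabilizes to $\sigma_1^{3m^2-m+2}\in B_2$. Finally, delete letters until $\sigma_1^{n+1}$ remains. This last stage involves at least one deletion, so one of its levels is a knot and the cobordism is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $m=\lceil\sqrt{n/3}\,\rceil+1$. Then $n\leq3(m-1)^2\leq3m^2-m$, so Lemma~\ref{lem:exact} gives $\dsm(n)\leq2m+2\leq\sqrt{4n/3}+6$. Conversely, for $d=\dsm(n)$, inequality~\eqref{eq:sig} with $N=n+1$ gives $n-(d-1)^2\leq\frac12d^2-n$. Hence $n\leq\frac34d^2$.
\end{proof}

\end{document}
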